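\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{BNT}{Brill-Noether Theorem}
\newtheorem*{SL}{Specialization Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{A short proof of the tropical Brill-Noether Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cools, Draisma, Payne, and Robeva showed that a generic chain of loops is Brill-Noether general. We prove their theorem, with the same hypothesis on edge lengths, directly from the definition of rank. The proof uses no reduced divisors, lattice paths, tableaux, gluing formulas, or Riemann-Roch.
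\end{abstract}

\maketitle

\section{Introduction}

Fix nonnegative integers $g$, $r$, and $d$. On a smooth projective curve $X$ of genus $g$, the line bundles of degree $d$ with more than $r$ independent sections form a determinantal locus $W^r_d(X)$, and a count of conditions suggests that its dimension should be
\[
\rho = g - (r+1)(g-d+r).
\]
Griffiths and Harris showed that the count is right for most curves.

\begin{BNT}[\cite{GH80}]
For a general curve $X$ of genus $g$, the locus $W^r_d(X)$ is empty when $\rho < 0$, and has dimension $\min\{\rho,g\}$ when $\rho \geq 0$.
\end{BNT}

\noindent A curve that satisfies this conclusion for all $r$ and $d$ is called \emph{Brill-Noether general}. When $\rho \geq 0$, the lower bound on the dimension holds for every curve \cite{Kempf71, KL72}, so the issue is to find one curve with few special divisors. Other solutions were given by Eisenbud and Harris, with cuspidal curves and limit linear series \cite{EH83, EH86}, and by Lazarsfeld, with $K3$ surfaces \cite{Laz86}.

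Cools, Draisma, Payne, and Robeva \cite{CDPR12} found a combinatorial solution, based on the divisor theory of Baker and Norine \cite{BN07} and on Baker's Specialization Lemma \cite{Baker08}. They work on the metric graph $\Gamma$ of Figure~\ref{fig:Gamma}. It has vertices $v_0, \ldots, v_g$, and its $i$th loop consists of two edges from $v_{i-1}$ to $v_i$, of lengths $\ell_i$ and $m_i$. Their genericity condition, recalled in Definition~\ref{defn:Generic}, excludes finitely many values of each ratio $\ell_i/m_i$. The purpose of this paper is to give a short proof of their main theorem.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.75]
\foreach \x in {1,5.5,7.5,12} \draw (\x,0) circle (1);
\foreach \x in {0,2,4.5,6.5,8.5,11,13} \fill (\x,0) circle (0.07);
\node[left] at (0,0) {$v_0$};
\node[left] at (2,0) {$v_1$};
\node[left] at (4.5,0) {$v_{i-1}$};
\node[left] at (6.5,0) {$v_i$};
\node[right] at (13,0) {$v_g$};
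\node at (2.7,0) {$\cdots$};
\node at (9.75,0) {$\cdots$};
\node[above] at (5.5,1) {$\ell_i$};
\node[below] at (5.5,-1) {$m_i$};
\end{tikzpicture}
\caption{The chain $\Gamma$ and its $i$th loop.}
\label{fig:Gamma}
\end{figure}

\begin{thm}[{\cite[Theorem~1.1]{CDPR12}}] \label{thm:Main}
Let $\Gamma$ be a generic chain of $g$ loops.
\begin{enumerate}
\item When $\rho < 0$, no effective divisor of degree $d$ on $\Gamma$ has rank at least $r$.
\item When $\rho \geq 0$, no effective divisor of degree $d$ and rank at least $r$ on $\Gamma$ contains $(r+\rho+1)v_0$.
\end{enumerate}
\end{thm}

\noindent The Brill-Noether Theorem follows, in every characteristic, by way of the next statement. We recall the deduction in Section~\ref{sec:classical}.

\begin{cor}[{\cite[Corollary~1.2]{CDPR12}}] \label{cor:criterion}
A curve of genus $g$ over a discretely valued field is Brill-Noether general if it has a strongly semistable regular model whose dual graph is a generic chain of $g$ loops.
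\end{cor}

Theorem~\ref{thm:Main} has several proofs. The original one passes to a $v_0$-reduced divisor, builds a lingering lattice path from it, and matches the path with the outcome of chip-firing by an induction with three cases. L\'opez Mart\'in and Teixidor i Bigas \cite{LT17} recast that induction as a recursion, with five cases, for tropical orders of vanishing. Pflueger \cite{Pfl17} records the ranks of the twists of a divisor by a marked point in a partition, and determines how the partition changes when a loop is attached. In a later, compact proof for irrational ratios $\ell_i/m_i$, he uses two marked points, records the ranks in a permutation, and shows that gluing graphs corresponds to the Demazure product \cite{Pfl22}. Pflueger and Solomon \cite{PS25} extend this method to finite graphs with large torsion orders. Each of these arguments computes an invariant of the divisor exactly, one loop at a time, and so yields much more than Theorem~\ref{thm:Main}.

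For the theorem itself, inequalities suffice. Suppose an opponent subtracts $j \leq r$ chips from $D$ at the vertices $v_i, \ldots, v_g$, and we pass to an equivalent effective divisor with as few chips as possible to the right of $v_i$. Let $n_i(j)$ be the number of chips that the opponent can force us to leave there. Then $n_{i-1}(j) \geq n_i(j)$, and equality produces a divisor equivalent to $D$ with no chips inside the edges of the $i$th loop. On a generic loop this can happen for only one $j$. Summing over $i$ and $j$ gives both parts of the theorem. We never compute the numbers $n_i(j)$, put a divisor in normal form, or perform a chip-firing move. The whole proof is in Section~\ref{sec:chain}, and it depends only on the definitions in Section~\ref{sec:divisors}.

\begin{rem}
The outline of the count is borrowed. Following $r+1$ distinct integers along a chain, with all but at most one of them moving at each link, is the standard limit linear series argument on a chain of elliptic curves \cite{EH86, Wel85}; see also \cite{Oss14} and \cite[Section~4.1]{Vogt26}. It appears tropically in \cite{LT17} and, for tropicalizations of algebraic linear series, in the slope vectors of Jensen and Payne \cite{JP18}. The opponent comes from the Brill-Noether game of \cite[Remark~4.9]{CDPR12}, and \cite[Proposition~4.10]{CDPR12} shows, by placing antichips at successive vertices, that the coordinates of the lattice path solve a similar extremal problem. What is new here is to take the extremal problem as the definition, and to observe that the needed inequalities follow from it without solving it.
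\end{rem}

\begin{rem}
The paper \cite{CDPR12} also constructs special divisors on $\Gamma$, in order to compute the dimension of $W^r_d(\Gamma)$ and to count its points when $\rho = 0$. Those constructions play no part in Theorem~\ref{thm:Main}, and we do not reprove them. The upper bound on the dimension does follow from our argument; see Remark~\ref{rem:dimension}.
\end{rem}

\section{Preliminaries}

Our conventions are those of \cite{Baker08, CDPR12}.

\subsection{Divisors, equivalence, and rank} \label{sec:divisors}

A \emph{divisor} on a metric graph $\Gamma$ is a finite integer combination of points of $\Gamma$, often pictured as a configuration of chips. Its \emph{degree} is the sum of its coefficients. It is \emph{effective} if no coefficient is negative, and $D$ \emph{contains} $E$ if $D - E$ is effective. A continuous piecewise linear function $\psi$ on $\Gamma$, with integer slopes and finitely many pieces, has a divisor $\divisor(\psi)$ whose coefficient at each point is the sum of the incoming slopes of $\psi$ there. Each linear piece makes opposite contributions at its two ends, so $\divisor(\psi)$ has degree zero. Divisors that differ by some $\divisor(\psi)$ are \emph{equivalent}, and $|D|$ denotes the set of effective divisors equivalent to $D$.

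A divisor $D$ has \emph{rank at least $r$} if $|D-E|$ is nonempty for every effective divisor $E$ of degree $r$. This depends only on the equivalence class of $D$. It is immediate from the definition that if $D$ has rank at least $r$ and $E$ is effective of degree $j \leq r$, then $D - E$ has rank at least $r-j$. In particular $|D-E|$ is nonempty, so some member of $|D|$ contains $E$.

\subsection{Specialization} \label{sec:specialization}

This subsection is needed only for the application to curves. Let $X$ be a smooth projective curve over a complete discretely valued field $K$. A regular model of $X$ over the valuation ring is \emph{strongly semistable} if its special fiber is reduced, with smooth, geometrically irreducible components meeting in nodes defined over the residue field. Giving each edge of the dual graph of this fiber length one produces a metric graph $\Gamma$. There is a specialization map $\tau \colon X(\overline K) \to \Gamma$, whose image includes every vertex, and we extend it linearly to divisors.

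\begin{SL}[{\cite[Section~2]{Baker08}}]
If a divisor $D$ on $X_{\overline K}$ moves in a linear system of dimension at least $r$, then $\tau(D)$ has rank at least $r$ on $\Gamma$.
\end{SL}

\noindent If the residue field of $K$ is infinite, then every finite connected graph of genus $g$ without loop edges is the dual graph of such a model, for some curve of genus $g$ over $K$ \cite[Appendix~B]{Baker08}.

\section{From the chain of loops to algebraic curves} \label{sec:classical}

The passage from Theorem~\ref{thm:Main} to curves is essentially that of \cite[Section~3]{CDPR12}, and is included for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Let $X$ be the curve. We may replace the ground field $K$ by its completion, and we work over $\overline K$. Choose a point $x$ with $\tau(x) = v_0$. For $d \geq 1$, the hypersurface $x + \Sym^{d-1} X$ in $\Sym^d X$ is ample, as in \cite{FL81}, because its pullback to $X^d$ is ample. By induction on $k$, every nonempty closed subset of $\Sym^d X$ of dimension at least $k$ therefore has a member that contains $kx$.

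Suppose $W^r_d(X)$ is nonempty, of dimension $w$. The effective divisors with class in $W^r_d(X)$ form a closed subset of $\Sym^d X$ of dimension at least $r+w$, so one of them contains $(r+w)x$. Its specialization is effective of degree $d$, has rank at least $r$, and contains $(r+w)v_0$. By Theorem~\ref{thm:Main}, we have $\rho \geq 0$ and $w \leq \rho$, and of course $w \leq g$. Conversely, if $\rho \geq 0$ then $W^r_d(X)$ is nonempty of dimension at least $\min\{\rho,g\}$, by \cite{Kempf71, KL72}.
\end{proof}

\begin{proof}[Proof of the Brill-Noether Theorem]
Let $\kappa$ be an algebraically closed field. Every curve of genus at most one is Brill-Noether general, so assume $g \geq 2$. The chain with $\ell_i = 2g-2$ and $m_i = 1$ is generic and has integer edge lengths. Hence Section~\ref{sec:specialization} and Corollary~\ref{cor:criterion} provide a Brill-Noether general curve of genus $g$ over $\kappa((t))$. The Brill-Noether general locus in the irreducible variety $M_g$ over $\kappa$ is thus nonempty. It is open, by semicontinuity of fiber dimension, and so it is dense.
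\end{proof}

\section{Counting chips on a generic chain of loops} \label{sec:chain}

From now on $\Gamma$ is the graph of Figure~\ref{fig:Gamma}.

\begin{defn}[{\cite[Definition~4.1]{CDPR12}}] \label{defn:Generic}
The chain $\Gamma$ is \emph{generic} if $\ell_i/m_i \neq q/p$ for all $i$ and all positive integers $p$ and $q$ with $p+q \leq 2g-2$.
\end{defn}

\begin{notn}
Let $\gamma_i$ be the $i$th loop with $v_{i-1}$ removed. For $0 \leq i \leq g$, let
\[
U_i = \gamma_{i+1} \sqcup \cdots \sqcup \gamma_g
\]
be the part of $\Gamma$ strictly to the right of $v_i$, and let $\deg_i F$ be the sum of the coefficients of a divisor $F$ at the points of $U_i$. Thus $U_g$ is empty, $U_0 = \Gamma \smallsetminus \{v_0\}$, and $v_i$ lies in $U_{i-1}$ but not in $U_i$. A divisor \emph{skips} the $i$th loop if its support meets that loop at most in $v_{i-1}$ and $v_i$.
\end{notn}

\begin{defn} \label{defn:n}
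Let $D$ be a divisor of degree $d$ and rank at least $r$. For $0 \leq i \leq g$ and $0 \leq j \leq r$, set
\[
n_i(j) = \max_E \ \min_{F \in |D-E|} \ \deg_i F,
\]
where $E$ ranges over the effective divisors of degree $j$ supported in $\{v_i, \ldots, v_g\}$.
\end{defn}

\noindent Each set $|D-E|$ is nonempty and consists of effective divisors of degree $d-j$, so $n_i(j)$ is a well-defined integer between $0$ and $d-j$. Everything we need about these integers is in the following statement.

\begin{thm} \label{thm:Technical}
Let $\Gamma$ be generic, and let $D$ have degree $d \leq 2g-2$ and rank at least $r$.
\begin{enumerate}
\item For $0 \leq i \leq g$, we have $n_i(0) \leq n_i(1) \leq \cdots \leq n_i(r) \leq d-r$.
\item For $1 \leq i \leq g$, we have $n_i(j) \leq n_{i-1}(j)$ for all $j$, with equality for at most one $j$.
\end{enumerate}
\end{thm}

\noindent We first deduce the main theorem, and then return to the proof of Theorem~\ref{thm:Technical}.

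\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $D$ be an effective divisor of degree $d$ and rank at least $r$ that contains $kv_0$. We claim that
\begin{equation} \label{eq:bound}
k \ \leq \ d - r(g-d+r) \ = \ r + \rho.
\end{equation}
This is part (2). It also gives part (1), because any divisor of rank at least $r$ is equivalent to an effective divisor containing $rv_0$, and taking $k = r$ shows that $\rho \geq 0$.

Suppose $d \leq 2g-2$. The sum $n_i(0) + \cdots + n_i(r)$ is zero for $i = g$, and by Theorem~\ref{thm:Technical}(2) it grows by at least $r$ each time $i$ drops by one. Also $n_0(0) \leq \deg_0 D \leq d-k$, and $n_0(j) \leq d-r$ by Theorem~\ref{thm:Technical}(1). Therefore
\[
rg \ \leq \ n_0(0) + n_0(1) + \cdots + n_0(r) \ \leq \ (d-k) + r(d-r),
\]
which is \eqref{eq:bound}.

Now suppose $d > 2g-2$. Since $k \leq d$, it is enough to show that $d - r \geq g$. This follows from tropical Riemann-Roch, but it is also easy to see directly. For $g = 0$ it is clear. For $g = 1$ it could fail only if $d = r \geq 1$. Then all effective divisors of degree $d$ would be equivalent to $D$, making $v_0$ equivalent to $v_1$, contrary to Lemma~\ref{lem:skip} below with $t = 1$. For $g \geq 2$, suppose $d - r < g$. Then $r \geq g$, so some member of $|D|$ contains $gv_0$. Discarding $d - (2g-2)$ of its other $d-g$ chips leaves an effective divisor of degree $2g-2$ and rank at least $g-1$ that contains $gv_0$. The case of \eqref{eq:bound} already proved then gives $g \leq g-1$, a contradiction.
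\end{proof}

\begin{ex}
Take $r = 1$ and $d = 3$, with $g \geq 3$. As $i$ decreases, the pair $(n_i(0), n_i(1))$ starts at $(0,0)$, grows at each step, and satisfies $n_i(0) \leq n_i(1) \leq 2$. In genus four the only possibilities are
\[
(0,0),\, (0,1),\, (0,2),\, (1,2),\, (2,2) \quad \text{and} \quad (0,0),\, (0,1),\, (1,1),\, (1,2),\, (2,2),
\]
as one would expect from the two trigonal pencils on a general curve of genus four. There is no room for a fifth step, so a generic chain of five or more loops has no divisor of degree three and positive rank.
\end{ex}

The edge lengths enter the argument only through the next lemma, a form of the familiar description of equivalence on a circle; compare \cite[Lemma~2.3(iii)]{LT17}.

\begin{lem} \label{lem:skip}
Let $A$ and $B$ be equivalent divisors that skip the $i$th loop, and suppose $t = \deg_{i-1} A - \deg_{i-1} B$ is positive. Then $\ell_i/m_i = q/p$ for some positive integers $p$ and $q$ with $p + q = t$.
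\end{lem}

\begin{proof}
Write $A - B = \divisor(\psi)$. Since $A - B$ skips the $i$th loop, $\psi$ is linear on each of its two edges. Let $p$ and $q$ be the slopes from $v_{i-1}$ to $v_i$ along the edges of lengths $\ell_i$ and $m_i$, respectively. Then
\[
p\,\ell_i = \psi(v_i) - \psi(v_{i-1}) = q\, m_i.
\]
Subdivide the other edges of $\Gamma$ into segments on which $\psi$ is linear. Each of these segments has both ends or neither end in $U_{i-1}$, and so contributes zero to $\deg_{i-1} \divisor(\psi)$. The two edges of the $i$th loop contribute $p$ and $q$, at $v_i$. Hence $p + q = t$. Since $p$ and $q$ have the same sign, both are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Technical}]
Given $i$ and $j$, choose $E$ attaining the maximum in the definition of $n_i(j)$. Thus $\deg_i F \geq n_i(j)$ for every $F$ in $|D-E|$.

(1) Suppose $j < r$. If $F$ is in $|D - E - v_i|$, then $F + v_i$ is in $|D-E|$, so
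\[
\deg_i F = \deg_i (F + v_i) \geq n_i(j).
\]
Hence the divisor $E + v_i$ shows that $n_i(j+1) \geq n_i(j)$. The bound $n_i(r) \leq d-r$ was noted after Definition~\ref{defn:n}.

(2) The same $E$ is one of the divisors allowed in the definition of $n_{i-1}(j)$, so some $F$ in $|D-E|$ has $\deg_{i-1} F \leq n_{i-1}(j)$. Since $F$ is effective,
\[
n_i(j) \ \leq \ \deg_i F \ \leq \ \deg_{i-1} F \ \leq \ n_{i-1}(j).
\]
Suppose the two ends are equal. Then $F$ has no chips on $\gamma_i$. Since $E$ is supported at the vertices $v_i, \ldots, v_g$, all of which lie in $U_{i-1}$, the divisor $A_j = E + F$ is a member of $|D|$ that skips the $i$th loop, and
\[
\deg_{i-1} A_j = j + n_i(j).
\]
By (1), the right side is strictly increasing in $j$. So if equality held for two indices $j < j'$, we would have
\[
0 \ < \ \deg_{i-1} A_{j'} - \deg_{i-1} A_j \ \leq \ d \ \leq \ 2g-2,
\]
and by Lemma~\ref{lem:skip} the chain would not be generic.
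\end{proof}

\begin{rem} \label{rem:dimension}
For $d \leq 2g-2$, the same count bounds the set $W^r_d(\Gamma)$ of classes of degree $d$ and rank at least $r$. If equality occurs in Theorem~\ref{thm:Technical}(2) on exactly $e$ loops, then
\[
(r+1)g - e \ \leq \ n_0(0) + \cdots + n_0(r) \ \leq \ (r+1)(d-r),
\]
so $e \geq g - \rho$. Each of these $e$ loops is skipped by some member of $|D|$. The Abel-Jacobi map based at $v_0$ identifies $\Pic_d(\Gamma)$ with $\prod_i \RR/(\ell_i+m_i)\ZZ$ \cite{MZ08}, and an effective divisor of degree $d$ that skips the $i$th loop has $i$th coordinate in $\{0, m_i, \ldots, dm_i\}$. Hence $W^r_d(\Gamma)$ lies in a finite union of translated subtori of dimension at most $\rho$.
\end{rem}

\end{document}
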